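\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\A}{\mathcal A}
\newcommand{\Lc}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Almost-perfect colorful matchings in many-colored bipartite expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Multiplicity Ryser--Brualdi--Stein Conjecture asserts that, if $M_1,\dots,M_k$ are disjoint perfect matchings of $K_{n,n}$ and $a_1+\dots+a_k=n-1$, then some matching has exactly $a_i$ edges from each $M_i$. For arbitrary matchings it is known when $k\le3$. For large $n$, we prove it for up to $n^{1/80}$ colors whenever the colors with $a_i\ge\sqrt n$ form a graph with edge expansion at least $n^{-1/80}$. The value $n-1$ is optimal for such graphs. We deduce that, for every $k$, almost every $k\times n$ Latin rectangle satisfies the conjecture for all multiplicities at once. A version for disconnected graphs extends a 1952 theorem of Hall from abelian groups to large symmetric groups, for sequences with boundedly many distinct terms.
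\end{abstract}

\maketitle

\section{Introduction}

A Latin square of order $n$ is a decomposition of $K_{n,n}$ into $n$ perfect matchings, which we regard as colors. The conjecture of Ryser, Brualdi, and Stein~\cite{BR,Ryser,Stein} predicts that there is always a matching with $n-1$ edges of distinct colors, and Montgomery~\cite{Montgomery} gave a proof for large $n$. Arman, R\"odl, and Sales~\cite{ARS} began the study of matchings in which each color has to appear a prescribed number of times. Anastos, Fabian, M\"uyesser, and Szab\'o~\cite{AFMS} then proposed that $n-1$ edges can be found whatever the prescription is. As reported in~\cite{AFMS}, Alon asked the same question.

\begin{conjecture}[Multiplicity Ryser--Brualdi--Stein Conjecture~\cite{AFMS}]\label{conj}
Let $M_1,\dots,M_k$ be disjoint perfect matchings of $K_{n,n}$, and let $a_1,\dots,a_k\in\mathbb N_0$ have sum $n-1$. Then there is a matching $M$ with $|M\cap M_i|=a_i$ for all $i\in[k]$.
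\end{conjecture}

Montgomery's theorem concerns the case in which no $a_i$ exceeds one. When there are few colors, each used many times, the graph is sparse and much less is known. Two colors are easy. For three, a sum of $n-2$ was reached in~\cite{AFMS}, and Boyadzhiyska, Christoph, and Szab\'o~\cite{BCS} proved the conjecture. They asked about four colors, and about the smallest loss that suffices for $k$ colors when $n$ is large. Necklace splitting gives a loss that depends only on $k$, but grows with it~\cite{ARS,AFMS}.

The other main piece of evidence is algebraic. A theorem of Hall~\cite{Hall} shows that the conjecture holds for the addition table of every abelian group, and an extension to non-abelian groups is requested in~\cite{AFMS}; see also~\cite{Aliabadi}. There are related results in random settings, for binomial random graphs with independently colored edges~\cite{CH} and for almost all families of matchings when each is used once~\cite{almostAB}.

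We prove the conjecture, with no loss and for polynomially many colors, under a weak expansion assumption. The assumption is essential to our argument, and the conjecture for arbitrary graphs remains open, even for four colors.

\subsection{Main results}
Throughout, $G$ is a bipartite graph with $n$ vertices in each part, whose edge set is partitioned into perfect matchings $M_1,\dots,M_k$. Parallel edges are allowed. The vector $a=(a_1,\dots,a_k)\in\mathbb N_0^k$ always has sum $n-1$, and an \emph{$a$-matching} is a matching with exactly $a_i$ edges of each $M_i$. For $J\subseteq[k]$, let $G_J$ be the spanning subgraph with edge set $\bigcup_{i\in J}M_i$. A graph is an \emph{$h$-expander} if at least $h|U|$ edges leave every set $U$ containing at most half of its vertices.

\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large, let $k\le n^{1/80}$, and let $J=\{i: a_i\ge\sqrt n\}$. If $G_J$ is an $n^{-1/80}$-expander, then $G$ contains an $a$-matching.
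\end{theorem}

Nothing is assumed about the matchings of the colors outside $J$. For a fixed number of colors we can also dispense with connectivity.

\begin{theorem}\label{thm:components}
Fix $k$, put $\eps=3^{-k}/20$, and let $n$ be sufficiently large. Suppose that $a_1\ge\dots\ge a_k$ and that, for every $j$ with $a_j\ge n^\eps$, each component of $G_{[j]}$ is an $n^{-\eps}$-expander. Then $G$ contains an $a$-matching.
\end{theorem}

Thus, for each $k$, a large counterexample would have to contain a polynomially sparse cut inside a component formed by its most frequent colors. Our first application shows that counterexamples are, at most, rare. Recall that a $k\times n$ Latin rectangle is the same as a sequence of $k$ disjoint perfect matchings of $K_{n,n}$.

\begin{theorem}\label{thm:random}
Let $k\le n^{1/200}$, and let $M_1,\dots,M_k$ be independent uniformly random perfect matchings of $K_{n,n}$. With probability $1-o(1)$, their union contains an $a$-matching for every $a$. For fixed $k$, the same holds for a uniformly random $k\times n$ Latin rectangle.
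\end{theorem}

The second application is a non-abelian version of Hall's theorem.

\begin{theorem}\label{thm:groups}
For every $k$ there is $\eps>0$ with the following property. Let $\Gamma$ be a group of sufficiently large order $n$, all of whose subgroups have diameter at most $n^\eps$ with respect to every generating set. If $x_1,\dots,x_{n-1}\in\Gamma$ take at most $k$ distinct values, then there are distinct $r_1,\dots,r_{n-1}\in\Gamma$ such that $r_1x_1,\dots,r_{n-1}x_{n-1}$ are distinct. In particular, this conclusion holds in $S_m$ and $A_m$ once $m$ is large in terms of $k$.
\end{theorem}

The sum $n-1$ cannot be raised to $n$ in Theorems~\ref{thm:main} and~\ref{thm:components}. Take both parts to be $S_m$, and let color $i$ join $r$ to $rg_i$, where $g_1,g_2,g_3$ are the identity, the transposition $(1\,2)$, and the cycle $(1\,2\cdots m)$. The expansion assumptions hold by Section~\ref{sec:groups}. Comparing signs shows that every perfect matching has an even number of edges whose color is an odd permutation.

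Such arithmetic obstructions are the main difficulty. The color counts of perfect matchings may be confined to a coset of a lattice of large index, so no absorber can correct an arbitrary small error. Our proof never identifies this lattice. We first find a perfect matching with nearly the right counts. We then follow a walk that spells out the error, and leave its two ends unsaturated. The remaining error comes from a circulation, and we build in advance an absorber for all small circulations.

The absorption method goes back to R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}, and lattices of count vectors play a central role in the work of Keevash, Knox, and Mycroft~\cite{KKM}. Repairing a signed solution is a strategy familiar from design theory~\cite{Keevash}. Our absorber is obtained by growing a set of subset sums greedily, in the spirit of Erd\H os and Heilbronn~\cite{EH}. We also use two standard features of expanders: they have short augmenting paths~\cite{JV}, and they can be pruned after a deletion~\cite{BPS,SW}. We prove the forms of these facts that we need.

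\subsection{Terminology and notation}
The vertices in the two parts of $G$ are called \emph{rows} and \emph{columns}. For an integer-valued function $f$ on the edges, its \emph{color vector} $c(f)\in\mathbb Z^k$ is given by $c_i(f)=\sum_{e\in M_i}f(e)$. We identify edges and sets of edges with their indicator functions. We call $f$ a \emph{circulation} if its values sum to zero at every vertex. Logarithms are natural.

A \emph{pairing} $\mu$ is a set of disjoint pairs, each consisting of a row and a column, which need not be adjacent. In particular, every matching is a pairing. The digraph $D(\mu)$ has vertex set $\mu$. Every edge of $G$ with both ends covered by $\mu$ is an arc of $D(\mu)$, directed from the pair containing its row to the pair containing its column. Paths and cycles in $D(\mu)$ are directed, a single vertex is a path, and a loop is a cycle.

To \emph{switch} along a path or a cycle of $D(\mu)$ is to remove its vertices from $\mu$ and add its arcs. Switching along a cycle preserves the set of covered vertices of $G$. Switching along a path uncovers exactly the column of its first vertex and the row of its last vertex.

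If $M$ is a matching and $e$ is an arc of $D(M)$ with tail $x$, we put $z(e)=c(e)-c(x)$. We extend $z$ additively to walks and to families of cycles. Switching along a cycle $C$ then adds $z(C)$ to the color vector. The coordinates of $z(C)$ sum to zero.

\subsection{Organization of the paper}
Section~\ref{sec:main} states a general theorem and derives it from three lemmas, the Pruning Lemma, the Balancing Lemma, and the Absorbing Lemma. These are proved in Sections~\ref{sec:prune}, \ref{sec:balance}, and~\ref{sec:absorb}. Section~\ref{sec:app} contains the two applications, and Section~\ref{sec:conclusion} discusses what is left open.

\section{Proof of main results}\label{sec:main}

Let $n\ge3$ and $0<h\le1$, and put
\[
q=\lceil 40k\log n/h\rceil .
\]
In Sections~\ref{sec:main}--\ref{sec:absorb} we work with sets of colors $\emptyset\ne H\subseteq K\subseteq[k]$ satisfying the following condition.
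\begin{itemize}
\item[$(*)$] The components of $G_H$ and of $G_K$ have the same vertex sets, and every component of $G_H$ is an $h$-expander.
\end{itemize}
The colors outside $K$ are called \emph{rare}.

\begin{theorem}\label{thm:general}
Assume $(*)$ and let $t=\sum_{i\notin K}a_i$. Put $s=1$ if $G_H$ is connected, and $s=t+1$ otherwise. If
\[
n\ge q^{19}(t+1)^2,\qquad a_i\ge q^9s\ \text{ for } i\in K,\qquad a_i\ge q^9(t+1)\ \text{ for } i\in H,
\]
then $G$ contains an $a$-matching.
\end{theorem}

\begin{corollary}\label{cor:connected}
If $n\ge q^{39}$ and the colors with $a_i\ge q^{19}$ form an $h$-expander on $V(G)$, then $G$ contains an $a$-matching.
\end{corollary}

\begin{proof}
Take $H=\{i:a_i\ge q^{19}\}$ and $K=\{i:a_i\ge q^9\}$. Then $s=1$ and $t+1\le kq^9+1\le q^{10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $h=n^{-1/80}$ we have $q\le41n^{1/40}\log n$. Hence $q^{39}\le n$ and $q^{19}\le\sqrt n$ for large $n$. Adding edges preserves expansion, so Corollary~\ref{cor:connected} applies.
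\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
Consider the $k$ intervals $[n^{\gamma/3},n^{\gamma})$ with $\gamma\in\{3^{-1},\dots,3^{-k}\}$. They are disjoint and none contains $a_1$, so one of them contains no $a_i$. For this $\gamma$, take $H=K=\{i:a_i\ge n^\gamma\}$ and $h=n^{-\eps}$. Then $(*)$ holds. For large $n$ we have $t+1\le kn^{\gamma/3}\le n^{\gamma/2}$, as well as $q^9\le n^{10\eps}\le n^{\gamma/2}$ and $q^{19}\le n^{20\eps}\le n^{\gamma}$. Thus Theorem~\ref{thm:general} applies.
\end{proof}

We turn to the ingredients of Theorem~\ref{thm:general}. The first allows us to set aside a few edges of a perfect matching while keeping short alternating paths elsewhere.

\begin{lemma}[Pruning Lemma]\label{lem:prune}
Let $M$ be a perfect matching of $G_K$ and let $X\subseteq M$. There is a set $X^*$ with $X\subseteq X^*\subseteq M$ and $|X^*|\le q|X|$ such that the following holds for every component $F$ of $G_K$. If $\mu$ is any pairing that covers exactly $V(F)\setminus V(X^*)$, then every vertex of $D(\mu)$ can be reached from every other by a path with fewer than $q$ arcs, all of which lie in $G_H\cup M$.
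\end{lemma}

We call $X^*$ a \emph{pruning} of $X$, and the nonempty graphs $F-V(X^*)$ its \emph{cores}. The second ingredient gives an approximate solution. Its error does not depend on the size of $X^*$, which will be important.

\begin{lemma}[Balancing Lemma]\label{lem:balance}
Suppose that $1\in K$. Let $M$ be a perfect matching of $G_K$, and let $X^*$ be a pruning of a subset of $M$. For $i\in K\setminus\{1\}$ let $b_i\ge c_i(M)$ be integers, and put $\delta_0=\sum_i(b_i-c_i(M))$. Assume that
\[
\sum_i b_i\le n-\frac n{2k},\qquad \delta_0|X^*|\le n,\qquad |X^*|+q^3\le\frac n{4k}.
\]
Then $G_K$ has a perfect matching $M'\supseteq X^*$ with $\sum_{i\in K\setminus\{1\}}|c_i(M')-b_i|\le2q^3$.
\end{lemma}

The third ingredient corrects the errors caused by circulations.

\begin{lemma}[Absorbing Lemma]\label{lem:absorb}
Let $M$ be a perfect matching of $G_K$ and let $N\ge q^2$ be an integer. There are a family $\A$ of disjoint cycles of $D(M)$, with at most $Nq^3$ vertices in total and all arcs in $G_K$, and a subfamily $\A_0$, with the following property. Let $X^*$ be a pruning of any subset of $M$ that contains the vertices of these cycles. Then, for every circulation $f$ on $G_K-V(X^*)$ with $\|f\|_1\le N/(4q)$, some subfamily $\A_1\subseteq\A$ satisfies
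\[
z(\A_1)=z(\A_0)+c(f).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $a_1$ is the largest multiplicity. Then $a_1>t$, so $1\in K$. Also $\sum_{i\ne1}a_i\le n-n/k$. We use $q\ge40k$ without further comment.

\smallskip
\noindent\underline{Step 1}: \emph{A first approximation.}
Define reserves $\rho_i=2q^8s+qt$ for $i\in H$ and $\rho_i=2q^8s$ for $i\in K\setminus H$. Note that $\rho_i\le a_i$. Apply the Balancing Lemma to $M_1$, with $X^*=\emptyset$ and $b_i=a_i-\rho_i$. We obtain a perfect matching $M$ of $G_K$ with
\begin{equation}\label{eq:first}
\sum_{i\in K\setminus\{1\}}|c_i(M)-(a_i-\rho_i)|\le2q^3 .
\end{equation}

\noindent\underline{Step 2}: \emph{The absorber and the rare colors.}
Let $\A$ and $\A_0$ be given by the Absorbing Lemma for $M$ and $N=q^5s$. The cycles of $\A$ have at most $q^8s$ vertices.

We build a further family $\Lc$ of cycles of $D(M)$, starting with $\Lc=\emptyset$. At each stage, let $X\subseteq M$ be the set of vertices of the cycles in $\A\cup\Lc$, and fix a pruning $X^*$ of $X$. A cycle of $D(M)-X^*$ is \emph{admissible} if
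\begin{itemize}
\item for some $j\ge1$ it has $j$ arcs of rare colors and at most $j(q-1)$ other arcs, the latter all in $G_H$; and
\item together with $\Lc$ it has at most $a_i$ arcs of each rare color $i$.
\end{itemize}
As long as there is an admissible cycle, add one to $\Lc$ and update $X$ and $X^*$. At the end, the cycles of $\Lc$ have at most $qt$ vertices, so
\[
|X|\le2q^8(t+1)\qquad\text{and}\qquad|X^*|\le2q^9(t+1).
\]
Put $u=z(\A_0)+z(\Lc)$. Then $\|u\|_1\le2|X|$, and $u_i\le\rho_i-q^8s$ for all $i\in K$. For a rare color $i$, the number $u_i\le a_i$ counts the arcs of that color in $\Lc$.

Let $t'=\sum_{i\notin K}(a_i-u_i)$. We claim that $t'\le s-1$. This is clear if $s=t+1$. If $G_H$ is connected, there is only one core. Since $2|X^*|<n$, every color has an edge with both ends in this core. If $u_i<a_i$ for a rare color $i$, the Pruning Lemma would close such an edge into an admissible cycle. Here we use that the edges of $M$ are loops of $D(M)$, so they do not occur on paths. Hence $t'=0$, as claimed.

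\smallskip
\noindent\underline{Step 3}: \emph{A second approximation.}
Apply the Balancing Lemma to $M$ and $X^*$, now with $b_i=a_i-u_i$. By~\eqref{eq:first}, we have $b_i-c_i(M)\ge\rho_i-u_i-2q^3\ge0$. Moreover,
\[
\delta_0\le\sum_i\rho_i+2q^3+2|X|\le q^9(t+1)
\qquad\text{and}\qquad
\sum_ib_i\le n-\frac nk+2|X|.
\]
All hypotheses therefore follow from $n\ge q^{19}(t+1)^2$. Let $M'\supseteq X^*$ be the resulting perfect matching, and put
\[
d=a-u-c(M').
\]
The coordinates of $d$ sum to $-1$. Its rare coordinates are nonnegative and sum to $t'$. Consequently $\|d\|_1\le2(2q^3+t')+1\le4q^3+2s-1$.

\smallskip
\noindent\underline{Step 4}: \emph{Choosing the unsaturated vertices.}
Form a \emph{positive} list of colors, containing $d_i$ copies of each $i$ with $d_i>0$, and a \emph{negative} list, containing $-d_i$ copies of each $i$ with $d_i<0$. The negative list has one more entry than the positive one, and contains no rare color. Starting at a column, walk in $G$ by following the colors of the two lists alternately, beginning with the negative list. The walk ends at a row.

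If the starting column is uniformly random, then each vertex of the walk is uniformly distributed in its part, since every color is a perfect matching. As $(\|d\|_1+1)|X^*|<n$, some choice gives a walk $W$ that avoids $V(X^*)$. Let $\chi$ count the traversals of each edge by $W$, with sign $+$ from a row to a column and sign $-$ from a column to a row. Then $c(\chi)=d$. The values of $\chi$ sum to $-1$ at the first and at the last vertex of $W$, and to zero at every other vertex of $G$.

Exactly $t'$ steps $e_1,\dots,e_{t'}$ of $W$ have rare colors, and each goes from a row to a column. They divide $W$ into walks $W_0,\dots,W_{t'}$, where $W_l$ runs from a column $y_l$ to a row $r_l$ inside some core $F_l$.

These cores are distinct. Otherwise, choose $i<j$ with $F_i=F_j$ and $j-i$ minimal, and regard $e_{i+1},\dots,e_j$ as arcs of $D(M)$. For $i<l<j$, use the Pruning Lemma in $F_l$ to join the head of $e_l$ to the tail of $e_{l+1}$. Likewise join the head of $e_j$ to the tail of $e_{i+1}$ in $F_i$. These paths lie in different cores, so we obtain an admissible cycle, contrary to Step~2.

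For each $l$, the Pruning Lemma gives a path of $D(M')$ in $F_l$, with fewer than $q$ arcs, from the edge of $M'$ at $y_l$ to the edge of $M'$ at $r_l$. Switch along all these paths, which uncovers precisely the vertices $y_l$ and $r_l$, and add $e_1,\dots,e_{t'}$. We obtain a matching $M''\supseteq X^*$ whose only unsaturated vertices are $y_0$ and $r_{t'}$.

\smallskip
\noindent\underline{Step 5}: \emph{Absorption.}
The function $f=M'+\chi-M''$ sums to zero at every vertex. The rare edges cancel, so $f$ is a circulation on $G_K-V(X^*)$. Furthermore,
\[
\|f\|_1\le\|d\|_1+2q(t'+1)\le5q^3s\le N/(4q).
\]
Choose $\A_1\subseteq\A$ with $z(\A_1)=z(\A_0)+c(f)$. The cycles of $\A_1\cup\Lc$ are disjoint and their vertices belong to $M''$, so we may switch $M''$ along all of them. Since $c(M'')=c(M')+d-c(f)=a-u-c(f)$, the resulting matching has color vector
\[
a-u-c(f)+z(\A_1)+z(\Lc)=a.\qedhere
\]
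\end{proof}

\section{Pruning Lemma}\label{sec:prune}

We remove poorly connected sets one at a time, as in~\cite{BPS,SW}. The expansion of $G_H$ ensures that little is removed.

\begin{proof}[Proof of Lemma~\ref{lem:prune}]
Fix a component $F$ of $G_K$. Let $D$ be the subdigraph of $D(M\cap F)$ formed by the arcs in $G_H$, and let $m$ be its number of vertices. All in- and out-degrees of $D$ equal $|H|\le k$. Hence equally many arcs leave and enter any set $S$, and by $(*)$ this number is at least $h\min\{|S|,m-|S|\}$.

Put $x=|X\cap F|$. If $m\le9kx/h$, include all of $M\cap F$ in $X^*$. Otherwise, start with $R=(M\cap F)\setminus X$ and repeat the following operation for as long as possible. Find a nonempty set $S\subseteq R$ with $|S|\le|R|/2$ that either sends fewer than $h|S|/8$ arcs to $R\setminus S$, or receives fewer than $h|S|/8$ arcs from $R\setminus S$. Move $S$ from $R$ to a set $A$ in the first case, and otherwise to a set $B$. Both $A$ and $B$ are initially empty. Write $y=|A|+|B|$.

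At any time, at most $kx+hy/8$ arcs leave $A$. Indeed, at most $kx$ of them end in $X$. Any other such arc was counted when its tail was moved to $A$, unless its head had been moved to $B$ earlier, in which case it was counted then. By symmetry, at most $kx+hy/8$ arcs enter $B$.

If $y\le2m/3$, then the larger of $A$ and $B$, as well as its complement, has at least $y/2$ elements. Thus $hy/2\le kx+hy/8$, which gives $y\le3kx/h<m/3$. A single operation cannot raise $y$ from below $m/3$ to above $2m/3$, so $y\le3kx/h$ throughout. At the end, include $(X\cap F)\cup A\cup B$ in $X^*$. In both cases we have included at most $9kx/h\le qx$ edges of $F$.

It remains to consider the final set $R$. Every $S\subseteq R$ with $|S|\le|R|/2$ has at least $\eta|S|$ out-neighbors and at least $\eta|S|$ in-neighbors in $R\setminus S$, where $\eta=h/(8k)$. So, in the subgraph of $G_H\cup M$ induced by the core, every set of $p\le|R|/2$ rows has at least $(1+\eta)p$ neighbors, and the same is true for columns.

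Now let $\mu$ be any pairing of the core, and use only the arcs of $D(\mu)$ in $G_H\cup M$. Out-balls and in-balls grow by a factor of at least $1+\eta$ per step until they have more than $|R|/2$ vertices. Since $\log(1+\eta)\ge h/(9k)$, this happens by radius $\lceil9k\log n/h\rceil$. Any out-ball of this radius meets any in-ball of this radius, and twice the radius is less than $q$.
\end{proof}

\section{Balancing Lemma}\label{sec:balance}

We insert a long run of edges of one missing color, chosen to displace many edges of color~$1$. A short augmenting path then restores a perfect matching.

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
We modify a perfect matching $M'\supseteq X^*$ of $G_K$, starting with $M'=M$. Its \emph{deficit} $\delta$ and its \emph{excess} $\xi$ are
\[
\delta=\sum_{i\in K\setminus\{1\}}\max\{b_i-c_i(M'),0\},\qquad
\xi=\sum_{i\in K\setminus\{1\}}\max\{c_i(M')-b_i,0\}.
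\]
Initially $\delta=\delta_0\le n$ and $\xi=0$. Suppose that $q^3<\delta\le\delta_0$ and $\xi\le q^3$. Choose a color $i$ with $\ell:=b_i-c_i(M')\ge\delta/k$. The number of edges of color~$1$ in $M'\setminus X^*$ is at least
\[
n-\sum_jb_j-\xi-|X^*|\ge\frac n{4k}.
\]
The arcs of color $i$ partition the vertices of $D(M')-X^*$ into cycles and at most $|X^*|$ paths. We distinguish two cases.

\smallskip
\noindent\underline{Case 1}: One of these cycles has at most $\ell$ vertices, among them an edge of color~$1$. Switching along it decreases $\delta$ by at least one and does not increase $\xi$.

\smallskip
\noindent\underline{Case 2}: There is no such cycle. Cut the paths, and the cycles longer than $\ell$, into paths with at most $\ell$ vertices. Since $\ell|X^*|\le n$, we need at most $2n/\ell+|X^*|\le3n/\ell$ pieces. One piece therefore has at least $\ell/(12k)\ge\delta/(12k^2)$ vertices that are edges of color~$1$. Switching along it decreases the deficit by at least $\delta/(12k^2)-1$ and does not increase the excess.

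A row $r$ and a column $y$ of the same core are now unsaturated. Adding the pair $ry$ to the current matching of this core gives a pairing $\mu$. The edge of $M$ at $r$ is an arc of $D(\mu)$ leaving $ry$, and the Pruning Lemma extends it to a cycle with at most $q$ arcs. Switching along this cycle removes the pair $ry$ and at most $q-1$ edges, and adds at most $q$ edges. We again have a perfect matching of $G_K$ containing $X^*$. Altogether, the excess has grown by at most $q$, and the deficit has fallen by at least
\[
\frac{\delta}{12k^2}-q\ge\frac{\delta}{24k^2}.
\]

It follows that Case~2 occurs at most $24k^2\log n+1\le q^2$ times. Hence the inequality $\xi\le q^3$ is maintained, and the process continues until $\delta\le q^3$.
\end{proof}

\section{Absorbing Lemma}\label{sec:absorb}

Fix a perfect matching $M$ of $G_K$. A cycle of $D(M)$ is \emph{short} if it has at most $2q$ arcs, all in $G_K$.

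\subsection{Auxiliary results}
The color vector of a circulation can be expressed through short cycles.

\begin{lemma}\label{lem:decompose}
Let $X^*$ be a pruning of a subset of $M$, and let $f$ be a circulation on $G_K-V(X^*)$. Then $c(f)$ is a sum of at most $4q\|f\|_1$ vectors of the form $\pm z(C)$, where $C$ is a short cycle of $D(M)-X^*$.
\end{lemma}

\begin{proof}
Regard $f$ as a function on the arcs of $D(M)$. It sums to zero over the arcs leaving any vertex, and also over the arcs entering it. In particular, $\sum_ef(e)z(e)=c(f)$.

In each core choose an edge of $M$ as a root. For every edge $x$ of $M$ in that core, the Pruning Lemma gives a path $P_x$ from the root to $x$ and a path $Q_x$ from $x$ to the root, each with fewer than $q$ arcs. For an arc $e$ from $x$ to $x'$, consider the closed walks $P_xeQ_{x'}$ and $P_{x'}Q_{x'}$. We have
\[
\sum_ef(e)\bigl(z(P_xeQ_{x'})-z(P_{x'}Q_{x'})\bigr)
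=\sum_ef(e)\bigl(z(e)+z(P_x)-z(P_{x'})\bigr)=c(f).
\]
Each of these closed walks has fewer than $2q$ arcs, so it splits into at most $2q$ short cycles.
\end{proof}

The cycles in Lemma~\ref{lem:decompose} may overlap and may have negative signs, so we cannot switch along them. The next lemma provides a fixed family of disjoint cycles that imitates any such combination.

\begin{lemma}\label{lem:sums}
Let $N\ge q^2$ be an integer. There are a family $\A$ of disjoint short cycles, with at most $Nq^3$ vertices in total, and a subfamily $\A_0$ with the following property. Let $Z$ be the set of vectors $\pm z(C)$, where $C$ ranges over the short cycles disjoint from all members of $\A$. If $v$ is a sum of at most $N$ elements of $Z$, with repetitions allowed, then $z(\A_1)=z(\A_0)+v$ for some $\A_1\subseteq\A$.
\end{lemma}

\begin{proof}
We construct families $\mathcal B_1,\dots,\mathcal B_{2N}$ in turn, and let $\A$ be their union. Write
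\[
\Sigma_j=\{z(\mathcal B):\mathcal B\subseteq\mathcal B_j\}.
\]
Start with $\mathcal B_j=\emptyset$, so that $\Sigma_j=\{0\}$. As long as some short cycle $C$ is disjoint from all cycles chosen so far and satisfies
\[
|(\Sigma_j+z(C))\setminus\Sigma_j|\ge|\Sigma_j|/16,
\]
add it to $\mathcal B_j$. Each addition multiplies $|\Sigma_j|$ by at least $17/16$. On the other hand, $\Sigma_j\subseteq[-n,n]^k$, so $|\Sigma_j|\le n^{2k}$. Thus $\mathcal B_j$ has at most $33k\log n\le q$ members, and the cycles of $\A$ have at most $2N\cdot q\cdot2q\le Nq^3$ vertices.

The stopping rule and the identity $|(\Sigma_j-w)\setminus\Sigma_j|=|(\Sigma_j+w)\setminus\Sigma_j|$ give
\[
|(\Sigma_j+w)\setminus\Sigma_j|<|\Sigma_j|/16\qquad\text{for all } w\in Z \text{ and } j\in[2N].
\]
Choose $\sigma_j\in\Sigma_j$ independently and uniformly at random. Say that $j$ \emph{accepts} $w$ if $\sigma_j+w\in\Sigma_j$. For a fixed $w\in Z$, the probability that at least $N$ indices do not accept $w$ is at most $\binom{2N}N16^{-N}\le4^{-N}$. Since $|Z|\le(4q+1)^k\le2^{qk}\le2^N$, we can fix the $\sigma_j$ so that every $w\in Z$ is accepted by more than $N$ indices. Form $\A_0$ by taking from each $\mathcal B_j$ a subfamily whose $z$-value is $\sigma_j$.

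Now let $v=w_1+\dots+w_m$ with $m\le N$ and $w_l\in Z$. Greedily choose distinct indices $j_1,\dots,j_m$ such that $j_l$ accepts $w_l$. For each $l$, replace the part of $\A_0$ in $\mathcal B_{j_l}$ by a subfamily of $\mathcal B_{j_l}$ whose $z$-value is $\sigma_{j_l}+w_l$. The result is the required family $\A_1$.
\end{proof}

\subsection{Proof of the Absorbing Lemma}
\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Take $\A$ and $\A_0$ from Lemma~\ref{lem:sums}. Every cycle of $D(M)-X^*$ is disjoint from the members of $\A$. By Lemma~\ref{lem:decompose}, the vector $c(f)$ is therefore a sum of at most $4q\|f\|_1\le N$ elements of $Z$, and Lemma~\ref{lem:sums} supplies $\A_1$.
\end{proof}

\section{Applications}\label{sec:app}

In both applications we identify rows with columns through one of the matchings, so that the colors become permutations.

\begin{observation}\label{obs:expansion}
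Let $\pi_1=\mathrm{id},\pi_2,\dots,\pi_j$ be permutations of a set of size $m$, and let $F$ be the bipartite graph in which color $i$ joins row $x$ to column $\pi_i(x)$. Let $0<\eta\le1$. If every set $S$ with $|S|\le m/2$ satisfies $|\pi_i(S)\sd S|\ge\eta|S|$ for some $i$, then $F$ is an $(\eta/3)$-expander.
\end{observation}

\begin{proof}
Let $U$ consist of a set $R$ of rows and a set $C$ of columns, with $|U|\le m$. The number of edges leaving $U$ is $e=\sum_i|\pi_i(R)\sd C|$. Let $S$ be the smaller of $R$ and $C$. For $i\ne1$, the triangle inequality gives $|\pi_i(S)\sd S|\le|\pi_i(R)\sd C|+|R\sd C|\le e$. Hence $\eta|S|\le e$, and $|U|\le2|S|+|R\sd C|\le3e/\eta$.
\end{proof}

\subsection{Random matchings}
Corollary~\ref{cor:connected} will cover the vectors $a$ with three large coordinates. Two colors do not form an expander, so we need an additional construction for the remaining vectors.

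\begin{proof}[Proof of Theorem~\ref{thm:random}]
We first establish two properties that hold with probability $1-o(1)$.

\smallskip
\noindent\emph{Any three colors form a $(1/600)$-expander.}
Relative to the first color, the other two are independent uniform permutations. Let $1\le p\le n/2$ and $j=\lfloor p/200\rfloor$. For a set $S$ of size $p$, at most $\binom nj^2$ sets of size $p$ have at most $j$ elements outside $S$. The expected number of sets of size $p$ from which both permutations move at most $j$ elements out is thus at most $\binom nj^4/\binom np$. Moreover,
\[
\binom nj\le\Bigl(\frac{200en}{p}\Bigr)^{p/200}\le\Bigl(\frac np\Bigr)^{11p/200}\le\binom np^{1/8}.
\]
So such a set exists with probability at most $\sum_{1\le p\le n/2}\binom np^{-1/2}=O(n^{-1/2})$. The property follows from Observation~\ref{obs:expansion} and a union bound over the triples of colors.

\smallskip
For the second property, put
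\[
T=\lceil n^{0.11}\rceil,\qquad w=\lceil n^{0.27}\rceil,\qquad \ell=\lfloor n^{0.98}/(2T)\rfloor.
\]
For distinct colors $i$ and $j$, the arcs of color $j$ in $D(M_i)$ form a uniform permutation. Its expected number of cycles is at most $1+\log n$. By Markov's inequality, with probability $1-o(1)$ it has a cycle $C_{ij}$ of length at least $n^{0.98}$, for all pairs $i,j$ simultaneously. Using only $M_i$ and $M_j$, fix this cycle, a starting vertex on it, and $T$ disjoint \emph{blocks} of $\ell$ consecutive vertices among its first $\lfloor|C_{ij}|/2\rfloor$ vertices.

\smallskip
\noindent\emph{For all distinct $i,j,l$, every block of $C_{ij}$ contains a cycle of $D(M_i)$ with one arc of color $l$ and fewer than $w$ other arcs, all of color $j$.}
Let $Y$ count the arcs of color $l$ that go backwards by $0,1,\dots,w-1$ steps within a given block. There are at least $\ell w/2$ possible positions for such an arc, so $\mathbb EY=\Omega(n^{0.14})$. Any two positions are both used with probability at most $1/(n(n-1))$. Hence $\operatorname{Var}Y\le\mathbb EY+(\mathbb EY)^2/(n-1)$, and $\mathbb P(Y=0)=O(n^{-0.14})$. A union bound over the $k^3T=O(n^{0.125})$ choices proves the property.

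\smallskip
Assume that both properties hold, and let $a$ be arbitrary. Relabel the colors so that $a_1\ge a_2\ge\cdots$, with $a_i=0$ for $i>k$. For $h=1/600$ and large $n$ we have $q^{19}\le n^{0.1}$ and $q^{39}\le n$. If $a_3\ge n^{0.1}$, then Corollary~\ref{cor:connected} applies. We may therefore assume that $\sum_{i\ge3}a_i\le kn^{0.1}\le T$.

If $a_2\le Tw$, then $\sum_{i\ge2}a_i\le n^{0.39}$. In this case Theorem~\ref{thm:general} applies with $H=K=\{1\}$, since the components of $M_1$ are single edges.

Finally, suppose that $a_2>Tw$. Start with $M_1$ and write $C=C_{12}$. For each required edge of a color $l\ge3$, switch along a cycle given by the second property, using a new block each time. This uses fewer than $Tw$ edges of color~$2$.

Next, go through the cycles of color~$2$ in $D(M_1)$ other than $C$, switching along each until we meet one that is longer than the number $b$ of edges of color~$2$ still required. Inside that cycle, switch along a path with $b$ arcs. If we meet no such cycle, then at the end
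\[
b\le a_2-(n-|C|)<|C|/2,
\]
because $a_2<n/2$. In that case the last $\lceil|C|/2\rceil$ vertices of $C$ contain a path with $b$ arcs, and we switch along it. Either way we obtain a matching of size $n-1$ with $a_i$ edges of each color $i\ge2$, which is an $a$-matching.

For fixed $k$, the probability that the matchings are pairwise disjoint tends to $e^{-k(k-1)/2}>0$, by a theorem of Erd\H os and Kaplansky~\cite{EK}. Conditioning on this event gives the statement about Latin rectangles.
\end{proof}

\subsection{Non-abelian groups}\label{sec:groups}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Let $g_1,\dots,g_k$ be the values of the sequence, with multiplicities $a_1\ge\dots\ge a_k$; if there are fewer than $k$ values, add arbitrary ones with multiplicity zero. Take both parts of $G$ to be $\Gamma$, and let color $i$ join $r$ to $rg_i$. An $a$-matching gives the required elements $r_1,\dots,r_{n-1}$.

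After identifying column $rg_1$ with row $r$, color $i$ acts as right multiplication by $s_i=g_ig_1^{-1}$. The components of $G_{[j]}$ correspond to the left cosets of $\Delta=\langle s_1,\dots,s_j\rangle$. Let $S$ be a subset of such a coset with $|S|\le|\Delta|/2$. The average of $|Sg\sd S|$ over $g\in\Delta$ is $2|S|(1-|S|/|\Delta|)\ge|S|$. Every $g\in\Delta$ is a product of at most $n^\eps$ elements $s_i^{\pm1}$ with $i\le j$, so $|Ss_i\sd S|\ge n^{-\eps}|S|$ for some $i\le j$. By Observation~\ref{obs:expansion}, every component of $G_{[j]}$ is an $(n^{-\eps}/3)$-expander. With $\eps=3^{-k}/40$ and $n$ large, Theorem~\ref{thm:components} applies.

Babai and Seress~\cite{BS} proved that every subgroup of $S_m$ has diameter at most $\exp((1+o(1))\sqrt{m\log m})$ with respect to every generating set. This bound is $(m!)^{o(1)}$, which gives the last assertion.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

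For the questions of~\cite{BCS}, our results show that a loss of one edge suffices for any fixed number of colors in expanders and in almost all graphs. They do not contain the theorem of~\cite{BCS}, which holds for every graph with three colors and every $n$. We have made no attempt to optimize the exponents.

\subsection{Open problems}
Our argument needs alternating paths that are much shorter than $n$. This fails for long, thin graphs, and for the low-dimensional tori that arise from abelian groups. Hall's theorem covers the tori, but by a quite different method. The following common extension would be a natural next step.

\begin{problem}
Is there an absolute constant $C$ such that, for every fixed $k$ and all large $n$, any $k$ perfect matchings of $K_{n,n}$ contain a matching with any prescribed multiplicities of sum $n-C$?
\end{problem}

In the other direction, the absorber of Lemma~\ref{lem:sums} works because the color vectors take only $n^{O(k)}$ values. This gives nothing when $k$ is close to $n$, which is the range of Montgomery's theorem.

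\begin{problem}
Does Conjecture~\ref{conj} hold for almost all Latin squares of order $n$, simultaneously for all multiplicities? Does Theorem~\ref{thm:groups} hold in $S_m$ with no bound on the number of distinct terms?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Aliabadi} M. Aliabadi, \emph{A nonabelian twist on differences of bijections}, arXiv:2605.16478.

\bibitem{AFMS} M. Anastos, D. Fabian, A. M\"uyesser, and T. Szab\'o, \emph{Splitting matchings and the Ryser-Brualdi-Stein conjecture for multisets}, Electron. J. Combin. \textbf{30} (2023), no.~3, P3.10.

\bibitem{ARS} A. Arman, V. R\"odl, and M. T. Sales, \emph{Colourful matchings}, arXiv:2102.09633.

\bibitem{BS} L. Babai and \'A. Seress, \emph{On the diameter of permutation groups}, European J. Combin. \textbf{13} (1992), 231--243.

\bibitem{BPS} A. Bernstein, M. Probst Gutenberg, and T. Saranurak, \emph{Deterministic decremental reachability, SCC, and shortest paths via directed expanders and congestion balancing}, arXiv:2009.02584.

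\bibitem{BCS} S. Boyadzhiyska, M. Christoph, and T. Szab\'o, \emph{Almost-perfect colorful matchings in three-edge-colored bipartite graphs}, arXiv:2504.15167.

\bibitem{BR} R. A. Brualdi and H. J. Ryser, \emph{Combinatorial matrix theory}, Cambridge University Press, 1991.

\bibitem{CH} D. Chakraborti and M. Hasabnis, \emph{The threshold for the full perfect matching color profile in a random coloring of random graphs}, arXiv:1910.07674.

\bibitem{EH} P. Erd\H os and H. Heilbronn, \emph{On the addition of residue classes mod $p$}, Acta Arith. \textbf{9} (1964), 149--159.

\bibitem{EK} P. Erd\H os and I. Kaplansky, \emph{The asymptotic number of Latin rectangles}, Amer. J. Math. \textbf{68} (1946), 230--236.

\bibitem{Hall} M. Hall, Jr., \emph{A combinatorial problem on abelian groups}, Proc. Amer. Math. Soc. \textbf{3} (1952), 584--587.

\bibitem{JV} M. Jerrum and U. Vazirani, \emph{A mildly exponential approximation algorithm for the permanent}, Algorithmica \textbf{16} (1996), 392--401.

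\bibitem{Keevash} P. Keevash, \emph{The existence of designs}, arXiv:1401.3665.

\bibitem{KKM} P. Keevash, F. Knox, and R. Mycroft, \emph{Polynomial-time perfect matchings in dense hypergraphs}, Adv. Math. \textbf{269} (2015), 265--334.

\bibitem{Montgomery} R. Montgomery, \emph{A proof of the Ryser-Brualdi-Stein conjecture for large even $n$}, arXiv:2310.19779.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski, and E. Szemer\'edi, \emph{A Dirac-type theorem for 3-uniform hypergraphs}, Combin. Probab. Comput. \textbf{15} (2006), 229--251.

\bibitem{Ryser} H. J. Ryser, \emph{Neuere Probleme der Kombinatorik}, Vortr\"age \"uber Kombinatorik, Oberwolfach, 1967, 69--91.

\bibitem{SW} T. Saranurak and D. Wang, \emph{Expander decomposition and pruning: faster, stronger, and simpler}, arXiv:1812.08958.

\bibitem{Stein} S. K. Stein, \emph{Transversals of Latin squares and their generalizations}, Pacific J. Math. \textbf{59} (1975), 567--575.

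\bibitem{almostAB} \emph{A proof of the Aharoni--Berger conjecture for almost all families of matchings}, preprint, arXiv:2612.43370.

\end{thebibliography}

\end{document}
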